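# Almost-sure long-range order from measuring one-dimensional SPT states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bachmann, Rahnama and Tournaire showed that measuring Abelian charges on blocks of a non-degenerate symmetry-protected topological (SPT) state gives a long-range entangled infinite-volume state, provided the initial state is prepared by a quantum cellular automaton. They left open the case of general short-range entangled states. We show that the general statement is true for almost every outcome and can fail for individual outcomes. We also treat every translation-invariant pure split state with non-trivial index, including phases without string order, by finitely many adaptive rounds of charge measurements.

## 1. Previous results

Measuring a sublattice of the cluster state produces a GHZ state [2]. Tantivasadakarn, Thorngren, Vishwanath and Verresen [3] proposed that this is a property of the whole SPT phase, and proved it for a class of matrix product states with Abelian symmetry. Marvian [4] computed the entanglement created across one measured interval. Given a $\mathbb Z_2\times\mathbb Z_2$ string order parameter that commutes with the measurement, the sign-corrected correlation averaged over outcomes equals the string order [5, 6].

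The most general infinite-chain result I know of is that of Bachmann, Rahnama and Tournaire [1]. For a compact symmetry group and a non-degenerate short-range entangled (SRE) state, they prove two theorems.

- The states obtained by measuring finite intervals are not uniformly SRE [1, Theorem 12].
- If the entangler is a quantum cellular automaton (QCA), every limit of the block-measured states is long-range entangled [1, Theorem 13].

They identify a "small denominator" problem, the exponentially small probability of an outcome, as the obstacle to removing the QCA hypothesis [1, §5.3]. Their non-degeneracy hypothesis excludes the phases without string order [7, 8].

Theorem 1 below removes the QCA hypothesis. Theorem 2 removes non-degeneracy for translation-invariant states. Theorem 3 gives matching counterexamples.

## 2. Setting and results

Let $\mathcal A$ be the quasi-local algebra of a chain of finite-dimensional spins on $\mathbb Z$. A compact group $\mathcal G$ acts by continuous on-site unitary representations, which may depend on the site. We write $U_x^I$ for the action of $x$ on a finite interval $I$, and $\beta_x$ for the global automorphism. For a state $\nu$, put $\nu(A;B)=\nu(AB)-\nu(A)\nu(B)$.

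### Decoupling and long-range order

Define the non-increasing function
$$\delta_\nu(r)=\sup_j\big\|\nu|_{(-\infty,j)\cup[j+r,\infty)}-\nu|_{(-\infty,j)}\otimes\nu|_{[j+r,\infty)}\big\|.$$
We say that $\nu$ *decouples* if $\delta_\nu(r)\to0$.

Every SRE state in the sense of [1] has $\delta_\nu(r)=O(r^{-\infty})$. Indeed, $\nu=\nu_0\circ\alpha$ with $\nu_0$ a product state. At each cut $j$ we have $\alpha=(\alpha^{<j}\otimes\alpha^{\ge j})\circ\mathrm{Ad}\,u_j$, where $u_j$ is within $f(r)=O(r^{-\infty})$ of $\mathcal A_{[j-r,j+r]}$. Outside $[j-r,j+r]$, the state $\nu$ is therefore within $2f(r)$ of a left–right product. Hence $\delta_\nu(2r+1)\le6f(r)$. If $\alpha$ is a QCA, then $\delta_\nu(r)=0$ for large $r$.

By [10, Corollary 2.6.11], a pure decoupling state is split, meaning quasi-equivalent to the product of its half-line restrictions. By the same corollary, a translation-invariant pure split state decouples. This includes unique gapped ground states of translation-invariant finite-range Hamiltonians [12].

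We say that $\nu$ has *long-range order* if there are contractions $A_1,A_2,\dots$, supported on successive disjoint finite intervals, with
$$\limsup_{M\to\infty}\frac1{M^2}\sum_{k,l=1}^M|\nu(A_k^*;A_l)|>0.\tag{1}$$
Such a state does not decouple. In particular it is not SRE, so it is long-range entangled in the terminology of [1].

### The index

From now on $\omega$ is a pure, $\mathcal G$-invariant, decoupling state, and $\delta=\delta_\omega$. We work in its GNS space $(\mathcal H,\Omega)$ and write $\langle X\rangle=\langle\Omega,X\Omega\rangle$. Define $\mathsf U_x$ by $\mathsf U_xA\Omega=\beta_x(A)\Omega$. We recall the standard construction of the index [13].

The half-line von Neumann algebras $\mathcal M_{<j}$ and $\mathcal M_{\ge j}$ are type I factors and are each other's commutants [11]. Choose unitaries $V_x=V_x^0\in\mathcal M_{\ge0}$ implementing $\mathrm{Ad}\,\mathsf U_x$ on $\mathcal M_{\ge0}$. Define $V_x^j\in\mathcal M_{\ge j}$ and $L_x^j\in\mathcal M_{<j}$ by
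$$V_x^i=U_x^{[i,j)}V_x^j\quad(i<j),\qquad \mathsf U_x=L_x^jV_x^j.\tag{2}$$
The $V^j$ are projective representations with a common cocycle.

An interval $[i,j)$ gives a factorization $\mathcal H=\mathcal H_-\otimes\mathcal H_{[i,j)}\otimes\mathcal H_+$. The marginals $\rho_-$ and $\rho_+$ of $\Omega$ commute with $L_x^i$ and $V_x^j$, respectively. By Kaplansky's density theorem, the joint marginal $\rho_{-+}$ satisfies
$$\|\rho_{-+}-\rho_-\otimes\rho_+\|_1\le\delta(j-i).\tag{3}$$

Restrict $V$ to an eigenspace of $\rho_+$ with non-zero eigenvalue. This gives a finite-dimensional projective representation $v$, with $x\mapsto\mathrm{Ad}\,v_x$ continuous. Its cohomology class is the *index* of $\omega$. The index is trivial when $v$ can be rephased to a continuous linear representation.

For commuting $x,y$, let $\sigma(x,y)=V_xV_yV_x^*V_y^*\in U(1)$. This is multiplicative in each variable, and it is jointly continuous because it can be computed from $v$. By (2),
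$$\mathsf U_yV_x^j\mathsf U_y^*=\sigma(y,x)V_x^j.\tag{4}$$
An element $x$ is *regular* if $\sigma(x,y)=1$ for all $y$ commuting with $x$. Non-degeneracy in [1] means that some element is not regular.

### Block measurements

Let $G\subset\mathcal G$ be a closed Abelian subgroup and $K$ its centralizer. Put
$$R=\{g\in G:\sigma(g,g')=1\ \forall g'\in G\},\qquad \theta(h)=\sigma(\cdot,h)|_R\quad(h\in K).$$
The group $\Gamma=\theta(K)\subset\widehat R$ is finite, because $K$ is compact and $\widehat R$ is discrete.

Partition $\mathbb Z$ into blocks $B_k=[b_k,b_{k+1})$, labelling sites so that $b_0=0$. Let $P_k^\gamma$ project onto the subspace where $G$ acts on $B_k$ by the character $\gamma$. For an outcome sequence $q=(q_k)_{k\in\mathbb Z}$, set
$$P_{n,q}=\prod_{-n\le k<n}P_k^{q_k},\qquad \omega_{n,q}(X)=\frac{\langle P_{n,q}XP_{n,q}\rangle}{\langle P_{n,q}\rangle}.\tag{5}$$
Probabilities refer to the Born measure, whose cylinder weights are $\langle P_{n,q}\rangle$.

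**Theorem 1.** *Suppose that every block has length at least $N$.*

**(a)** *Almost surely, $\omega_{n,q}$ converges weak-\* to a state $\omega_q$.*

**(b)** *If $\delta(N)<1$, then almost surely*
$$\omega_q=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\omega_{q,\gamma},$$
*where the states $\omega_{q,\gamma}$ are pairwise disjoint and $\omega_{q,\gamma}\circ\beta_h^{-1}=\omega_{q,\theta(h)\gamma}$ for $h\in K$.*

*For the remaining parts, let $g\in R$ and $h\in K$ satisfy $\sigma(g,h)\ne1$.*

**(c)** *If $\delta(N)<1$, then $\omega_q$ almost surely has long-range order. There are outcome-independent contractions $A_k\in\mathcal A_{B_k}$ for which the left side of (1) is almost surely at least $(1-\delta(N))^2$.*

**(d)** *If $\delta(N)<1/2$, there are outcome-independent contractions $O_{k,r}\in\mathcal A_{[b_k,b_{k+r})}$ and a function $\varepsilon(r)\to0$ with the following property. For all $k<l$ and $r\ge1$, with probability at least $1-2\varepsilon(r)$,*
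$$|\omega_{n,q}(O_{k,r}^*;O_{l,r})|\ge1-3\varepsilon(r)$$
*simultaneously for all $n\ge\max(|k|,|l|)$, and hence for $\omega_q$. If $\omega$ is SRE, then $\varepsilon(r)=O(r^{-\infty})$.*

**(e)** *With no condition on $N$, the state $\omega_q$ almost surely has long-range order if*
$$\inf_k|\omega(A'U_g^{[0,j_k)}A_k)|>0$$
*for some local $A'$, block boundaries $0\le j_1<j_2<\cdots$, and contractions $A_k\in\mathcal A_{[j_k,j_{k+1})}$ that commute with all $P_l^\gamma$.*

The conditions on $g$ and $h$ are exactly the group-theoretic hypotheses of [1, Theorem 13]. So that theorem holds almost surely for all SRE states, with a fixed finite block length and without passing to a subsequence.

Single sites can suffice. In the AKLT state, removing one site leaves $\rho_{-+}$ maximally mixed of rank 3 inside the rank-4 support of the maximally mixed $\rho_-\otimes\rho_+$. Thus $\delta(1)=1/2$, and (b) and (c) apply with $N=1$.

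### Every non-trivial phase

Given $N$ and $z_1,\dots,z_m\in\mathcal G$, consider the following protocol. Start from the set of cuts $C_0=N\mathbb Z$. In round $t=1,\dots,m$:

1. Measure $U_{z_t}^I$ on each interval $I$ between consecutive points of $C_{t-1}$.
2. Let $C_t$ consist of those $j\in C_{t-1}$ for which the product of the round-$t$ outcomes between $0$ and $j$ equals $1$.

Let $\omega_{n,q}^{(t)}$ be the state after performing rounds $1,\dots,t$ between the $n$-th points of $C_{t-1}$ on either side of $0$.

**Theorem 2.** *Suppose that the chain, the action and $\omega$ are translation invariant, and that the index is non-trivial. There are $z_1,\dots,z_m$, depending only on the action and the index, and a finite $N$, such that almost surely:*

- *every $C_t$ has positive upper density in both directions;*
- *the limits $\omega_q^{(t)}=\lim_n\omega_{n,q}^{(t)}$ exist;*
- *at least one of $\omega_q^{(1)},\dots,\omega_q^{(m)}$ has long-range order.*

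The protocol uses no gates or ancillas. It does use non-local classical information, and its later intervals have random lengths. It leaves an invariant pure product state unchanged, so the hypothesis on the index cannot be dropped.

The idea of successive Abelian measurements appears in sequential gauging [3]. It also appears in [9], where measurements and symmetric circuits map matrix product states with nilpotent symmetry to the trivial phase.

**Theorem 3 (sharpness).**

**(i)** *"Almost surely" cannot be replaced by "always". There is an SRE state satisfying all hypotheses of [1, Theorem 13] except the QCA hypothesis, with the following property. For every partition with bounded block lengths, some outcome $q$ has $\langle P_{n,q}\rangle>0$ for all $n$, and $\omega_{n,q}$ converges to a pure product state.*

**(ii)** *In Theorem 1(b) and (c), $\delta(N)<1$ cannot be replaced by $\delta(N)\le1$.*

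**(iii)** *Fix an index, and suppose that $G$ is topologically generated by finitely many regular elements. On a suitable chain there is an SRE state with this index such that, for every partition, $\omega_q$ is almost surely a pure product of nearest-neighbour pair states.*

For $G=\overline{\langle g\rangle}$ we have $R=G$. Theorems 1(c) and 3(iii) therefore give an exact criterion. Measuring $U_g$ on sufficiently long blocks almost surely creates long-range order in all SRE states of a given index if and only if $g$ is not regular.

## 3. Three lemmas

The half-line operator $V_g$ commutes with the measurement but is not local. We will approximate $V_g\Omega$ by spatial averages of local operators weighted by the outcomes. Martingales then transfer this approximation to typical outcomes, without any lower bound on outcome probabilities.

To cover both protocols, define a *scheme* to be a sequence $\mathcal P_0=\{1\},\mathcal P_1,\dots$ of countable families of mutually orthogonal projections such that:

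- $\sum_{P\in\mathcal P_n}P\Omega=\Omega$;
- each $P\in\mathcal P_n$ is supported in a specified finite interval $\Lambda(P)\supset[-n,n)$;
- each member of $\mathcal P_{n+1}$ has the form $PQ$, with $P\in\mathcal P_n$ and $Q$ a projection supported outside $\Lambda(P)$.

An outcome is a decreasing sequence $P_{n,q}\in\mathcal P_n$, and $\omega_{n,q}$ is defined as in (5). An operator on $\mathcal H$ is *compatible* if it commutes with all projections of the scheme.

**Lemma 4.** *Let $X=CAC'$, with $C,C'$ compatible and $A\in\mathcal A_{[-n_0,n_0)}$. Then $(\omega_{n,q}(X))_{n\ge n_0}$ is a bounded martingale. Write $\omega_q(X)$ for its almost sure limit.*

*If $D_M$ are compatible and $\|D_M\Omega\|\to0$, then $\omega_q(D_M^*D_M)\to0$ almost surely along a deterministic subsequence.*

*Proof.* Let $P\in\mathcal P_n$ with $n\ge n_0$. Then $PXP$ commutes with each $P'=PQ\in\mathcal P_{n+1}$. Therefore
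$$\sum_{P'\le P}\langle P'XP'\rangle=\sum_{P'\le P}\langle PXP\,P'\rangle=\langle PXP\rangle,$$
which is the martingale property. Taking $n_0=0$ gives $\mathbb E\,\omega_q(D_M^*D_M)=\|D_M\Omega\|^2$. Choose a subsequence along which these numbers are summable. ∎

Applying the lemma to a countable dense set of local observables proves **Theorem 1(a)**.

**Lemma 5 (law of large numbers for strings).** *Let $x\in\mathcal G$ and $0\le j_1<j_2<\cdots$. Let $A_k\in\mathcal A_{[j_k,j_{k+1})}$ be contractions, and put $a_k=\langle V_x^{j_k}\Omega,A_k\Omega\rangle$. Then*
$$\Big\|\frac1M\sum_{k=1}^M\big(U_x^{[0,j_k)}A_k-a_kV_x\big)\Omega\Big\|^2\le\frac1M\Big(1+2\sum_{r=0}^{M-2}\delta(r)\Big)\longrightarrow0.$$

*Proof.* Put $\xi_k=(V_x^{j_k})^*A_k\Omega$, so that $a_k=\langle\Omega,\xi_k\rangle$. By (2), the $k$-th summand equals $V_x(\xi_k-a_k\Omega)$. Also $(V_x^{j})^*=L_x^{j}\mathsf U_x^*$, so
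$$\xi_k=L_x^{j_k}\beta_x^{-1}(A_k)\Omega.$$
Thus $\xi_k$ is obtained from $\Omega$ both by a contraction in $\mathcal M_{\ge j_k}$ and by a contraction in $\mathcal M_{<j_{k+1}}$. For $k<l$, use the second description for $\xi_k$ and the first for $\xi_l$. Then (3) gives
$$|\langle\xi_k-a_k\Omega,\xi_l-a_l\Omega\rangle|\le\delta(l-k-1).$$
The diagonal terms are at most $1$. Summing proves the claim. ∎

**Lemma 6.** *Let $g\in R$, $|B_k|\ge N$ and $\kappa=1-\delta(N)>0$. There is a contraction $A_k\in\mathcal A_{B_k}$ with*
$$\langle V_g^{b_k}\Omega,A_k\Omega\rangle=\kappa,\qquad \beta_y(A_k)=\sigma(y,g)A_k\quad(y\in K).\tag{6}$$
*In particular, $A_k$ is $G$-invariant and hence compatible with the block measurement.*

*Proof.* We have $V_g^{b_k}\Omega=(L_g^{b_k})^*\Omega$, and $L_g^{b_k}$ commutes with $\rho_-\otimes\rho_+$. By (3), the marginals of $\Omega$ and $V_g^{b_k}\Omega$ outside $B_k$ differ by at most $2\delta(N)$ in trace norm.

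We use the standard consequence of [14, 15] that purifications of $\rho$ and $\rho'$ can be brought to overlap at least $1-\frac12\|\rho-\rho'\|_1$ by acting on the purifying system. It gives a unitary $W\in\mathcal A_{B_k}$ with $\langle V_g^{b_k}\Omega,W\Omega\rangle\ge\kappa$. By (4), replacing $W$ by
$$\int_K\overline{\sigma(y,g)}\,\beta_y(W)\,dy\tag{7}$$
preserves this overlap. Finally, multiply by a scalar of modulus at most $1$. ∎

## 4. Proof of Theorem 1(b), (c), (e)

The operators $V_g^{b_k}$ with $g\in G$, and $\mathsf U_y$ with $y\in K$, are compatible. Hence $\mathsf U_y$ fixes $P_{n,q}\Omega$, and $\omega_q$ is $K$-invariant.

Fix $g\in R$ and take $A_k$ from Lemma 6. Define
$$X_M=\frac1M\sum_{k=1}^MU_g^{[0,b_k)}A_k,\qquad X_M(q)=\frac1M\sum_{k=1}^Ms_kA_k,$$
where $s_k=q_0(g)\cdots q_{k-1}(g)$. Then $X_M$ is compatible, and $X_MP_{n,q}=X_M(q)P_{n,q}$ for $n>M$. Write $|D|^2=D^*D$. By Lemmas 5 and 4, along a subsequence and almost surely,
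$$\omega_q\big(|X_M-\kappa V_g|^2\big)\to0.\tag{8}$$

**Part (c).** Apply the triangle inequality for the seminorm $\omega_{n,q}(|\cdot|^2)^{1/2}$ and let $n\to\infty$. Since $V_g$ is unitary, (8) gives
$$\frac1{M^2}\sum_{k,l=1}^M\bar s_ks_l\,\omega_q(A_k^*A_l)\to\kappa^2$$
along the subsequence. Moreover, $\omega_q(A_k)=0$ by (6), invariance under $h$, and $\sigma(h,g)\ne1$. This proves (c).

If $\delta(N)=0$, then (6) forces $A_k\Omega=V_g^{b_k}\Omega$. By (2) and (4), $|\omega_{n,q}(A_k^*;A_l)|=1$ for every outcome and $n\ge\max(|k|,|l|)$. This recovers the QCA theorem of [1].

**Part (e).** As in Lemma 5, $V_g^*A'^*\Omega=L_g^0\beta_g^{-1}(A'^*)\Omega$. Thus (3) gives
$$\omega(A'U_g^{[0,j_k)}A_k)=\langle V_g^*A'^*\Omega,(V_g^{j_k})^*A_k\Omega\rangle=\langle A'V_g\rangle\,a_k+o(1).$$
Hence $\liminf_k|a_k|>0$. Discard finitely many $k$, average each $A_k$ as in (7), and rescale so that all $a_k$ equal the same $\kappa>0$. Averaging preserves compatibility because $K$ fixes the measurement projections. The proof of (c) now applies with $j_k$ in place of $b_k$.

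**Part (b).** The unitaries $V_g$, $g\in R$, commute. On $\mathcal H_+$ they have a joint eigenvector $\psi$, which can be found in a finite-dimensional eigenspace of $\rho_+$. Rephase them so that $V_g\psi=\psi$. Then $V_gA\psi=\beta_g(A)\psi$ for $A\in\mathcal A_{[0,\infty)}$, and these vectors are dense. So $V|_R$ is a strongly continuous linear representation, and
$$V_g=\sum_{c\in\widehat R}c(g)E^c.$$
Only countably many $E^c$ are non-zero, and they are compatible.

By Lemma 4, the positive functionals
$$\varphi_q^c(A)=\lim_n\omega_{n,q}(E^cAE^c)$$
exist almost surely. If $A$ is supported in the measured region, then $P_{n,q}AP_{n,q}$ commutes with every $V_g$, so $\omega_{n,q}(A)=\sum_c\omega_{n,q}(E^cAE^c)$. Fatou's lemma gives $\sum_c\varphi_q^c\le\omega_q$. Since $\mathbb E\sum_c\varphi_q^c(1)=\sum_c\langle E^c\rangle=1$, equality holds almost surely.

By (4), $\mathsf U_hE^c\mathsf U_h^*=E^{\theta(h)c}$ for $h\in K$. Therefore $\varphi_q^c\circ\beta_h^{-1}=\varphi_q^{\theta(h)c}$.

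To prove disjointness, let $c\ne c'$ and choose $g\in R$ with $c(g)\ne c'(g)$. The corresponding $X_M$ commutes with $E^c$, because each $A_k$ is $G$-invariant. So
$$\varphi_q^c\big(|X_M(q)-\kappa c(g)|^2\big)\le\omega_q\big(|X_M-\kappa V_g|^2\big)\to0$$
along the subsequence in (8). The $X_M(q)$ are bounded, and their commutator with any local observable tends to zero in norm. They therefore converge strongly to the scalar $\kappa c(g)$ in the GNS representation of $\varphi_q^c$. Likewise they converge to $\kappa c'(g)$ in that of $\varphi_q^{c'}$. Any intertwiner between the two representations must vanish. There are only countably many pairs $c,c'$ to consider.

Finally, choose a set $\Sigma$ of representatives of $\widehat R/\Gamma$ and put $\omega_{q,\gamma}=|\Gamma|\sum_{c\in\Sigma}\varphi_q^{\gamma c}$. These functionals are pairwise disjoint and are permuted transitively by $K$. They have equal norms, so they are states. ∎

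## 5. Proof of Theorem 1(d)

We estimate the half-line charge in many blocks and take a majority vote.

**A guess in each block.** Keep the phases chosen in part (b). Let $E_l^c\in\mathcal M_{\ge b_l}$ and $\widetilde E_l^c\in\mathcal M_{<b_l}$ be the spectral projections of the representations $g\mapsto V_g^{b_l}$ and $g\mapsto(L_g^{b_l})^*$ of $R$. By (4), both families commute with $\mathsf U_{g'}$ for all $g'\in G$. By (2), they agree on the space $\mathcal H_0$ of $G$-invariant vectors.

Factorize $\mathcal H$ around $B_l$. The $\widetilde E_l^c$ commute with $\rho_-$. Using a common eigenbasis, choose a purification $\Phi\in\mathcal H_-\otimes\mathcal K\otimes\mathcal H_+$ of $\rho_-\otimes\rho_+$, with $\dim\mathcal K=\infty$, and a projective measurement $(\bar E^c)$ on $\mathcal K$ such that the projection $\sum_c\widetilde E_l^c\bar E^c$ fixes $\Phi$.

By (3) and [14, 15], there is an isometry $J:\mathcal H_{B_l}\to\mathcal K$ with $|\langle\Phi,J\Omega\rangle|\ge1-\delta(N)/2$. The positive operator-valued measure (POVM) $Q_l^c=J^*\bar E^cJ$ on $B_l$ then satisfies
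$$\sum_c\langle\widetilde E_l^cQ_l^c\rangle\ge(1-\delta(N)/2)^2\ge\tfrac12+\eta,\qquad\eta:=\tfrac12-\delta(N)>0.$$
Averaging over $G$ preserves this bound, so we may assume that each $Q_l^c$ is $G$-invariant.

The measurements $(E_l^c)_c$, $(P_l^\gamma)_\gamma$ and $(Q_l^c)_c$, for all $l$, now commute with one another. They define joint random variables $c_l$, $q_l$ and $\hat c_l$. By (2),
$$c_k=(q_k\cdots q_{l-1})|_R\;c_l\qquad(k<l).\tag{9}$$
Let $\zeta_l$ be the indicator of $\hat c_l=c_l$. Then $\mathbb E\zeta_l\ge\frac12+\eta$.

**Distant errors are almost independent.** The event $\zeta_l=1$ is represented by the operator $\sum_cE_l^cQ_l^c\in\mathcal M_{\ge b_l}$. This operator preserves $\mathcal H_0$ and agrees there with $\sum_c\widetilde E_l^cQ_l^c\in\mathcal M_{<b_{l+1}}$.

Let $f$, with $|f|\le1$, be a real function of finitely many $\zeta_i$ with $i\le l$. Use the second description for these variables and the first for $\zeta_{l+s+1}$. Then (3) gives
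$$|\mathrm{Cov}(f,\zeta_{l+s+1})|\le\delta(s).$$
Because $\zeta_{l+s+1}$ is binary, replacing it by an independent copy changes its joint law with the earlier variables by at most $\delta(s)$ in total variation.

Now use the $m$ blocks $l=k+i(s+1)$, $0\le i<m$. Replacing $c_l$ by $\hat c_l$ in (9) gives $m$ guesses for $c_k$. Let $\hat c$ be their strict majority value, or the trivial character if there is none. Induction on the number of blocks and Hoeffding's inequality give
$$\mathbb P(\hat c\ne c_k)\le e^{-2\eta^2m}+m\delta(s).$$
Define
$$\varepsilon(r)^3=4\min_{m\ge1,\ s\ge0,\ m(s+1)\le r}\big(e^{-2\eta^2m}+m\delta(s)\big),$$
and use a minimizing pair. Then $\varepsilon(r)\to0$. If $\delta(r)=O(r^{-\infty})$, taking $m$ and $s$ of order $\sqrt r$ shows that $\varepsilon(r)=O(r^{-\infty})$.

**The observables.** The guess $\hat c$ is the outcome of a POVM $(M^c)$ built from the $P_l^\gamma$ and $Q_l^c$ with $k\le l<k+r$. Set $O_{k,r}=\sum_cc(g)M^c$. This is a compatible contraction in $\mathcal A_{[b_k,b_{k+r})}$, and
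$$\|(O_{k,r}-V_g^{b_k})\Omega\|^2\le2-2\,\mathrm{Re}\,\mathbb E\big[\overline{c_k(g)}\hat c(g)\big]\le4\,\mathbb P(\hat c\ne c_k)\le\varepsilon(r)^3.$$
Write $\varepsilon=\varepsilon(r)$; we may assume $\varepsilon\le1$. By Lemma 4 and Doob's maximal inequality, with probability at least $1-\varepsilon$,
$$\sup_n\omega_{n,q}\big(|O_{k,r}-V_g^{b_k}|^2\big)\le\varepsilon^2.$$

Suppose this holds at both $k$ and $l$. By (4), $\omega_{n,q}(V_g^{b_k})=\omega_{n,q}(V_g^{b_l})=0$. By (2), $|\omega_{n,q}((V_g^{b_k})^*V_g^{b_l})|=1$ for $n\ge\max(|k|,|l|)$. Hence
$$|\omega_{n,q}(O_{k,r}^*;O_{l,r})|\ge1-2\varepsilon-\varepsilon^2\ge1-3\varepsilon.\qquad∎$$

## 6. Proof of Theorem 2

### Reduction to a finite $p$-group

The next lemma is of a standard kind. We include a direct proof.

**Lemma 7.** *A finite-dimensional projective representation $v$ of a compact Lie group $\mathcal G$ with non-trivial class has non-trivial class on some finite $p$-subgroup.*

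*Proof.* Let $d=\dim v$, and form the compact central extension
$$H=\{(x,u)\in\mathcal G\times SU(d):u\in U(1)v_x\},\qquad C=\{(1,\zeta1):\zeta^d=1\}.\tag{10}$$
Call a closed subgroup $H'\supset C$ *good* if the character $(1,\zeta1)\mapsto\zeta$ extends continuously to $H'$. This is equivalent to triviality of the class on $H'/C$. It is also equivalent to $C\cap\overline{[H',H']}=1$. Suppose that all finite $H'\supset C$ are good. We show that $H$ is good.

Let $T$ be a maximal torus of $H$ and $\mathcal N$ its normalizer. The extension class in $H^2(\mathcal N/T,T)$ has finite order, so it comes from the $n$-torsion subgroup $T[n]$ for some $n$. Hence $\mathcal N=T\Delta$ for a finite group $\Delta\supset C$.

Let $S$ be the image of the homomorphism $T^\Delta\to T$, $(t_y)\mapsto\prod_y[t_y,y]$. It is a normal subtorus of $\mathcal N$, and $T/S$ is central in $\mathcal N/S$. So $[\mathcal N,\mathcal N]$ lies in the closed group $S[\Delta,\Delta]$.

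Suppose $c=sy\in C$ with $s\in S$ and $y\in[\Delta,\Delta]$. Then $s\in\Delta$ has finite order, so it is the image of a torsion point of $T^\Delta$. Thus $c$ lies in the commutator subgroup of some finite group $T[n]\Delta$, which forces $c=1$. Therefore $\mathcal N$ is good. Let $\varphi$ be an extending character.

Put $D=[H^0,H^0]$, so that $H=D\mathcal N$. The restriction $\varphi|_T$ is Weyl invariant and hence trivial on the maximal torus $T\cap D$ of $D$. So $\varphi|_{\mathcal N\cap D}$ defines an $\mathcal N$-invariant character $\psi$ of the Weyl group $W$ of $H^0$.

We have $\mathcal N/T=W\rtimes W'$, where $W'$ is the stabilizer of a Weyl chamber. The image of $C$ lies in $W'$. Extend $\psi$ trivially on $W'$. Then $\varphi\bar\psi$ descends to $\mathcal N/(\mathcal N\cap D)=H/D$ and agrees with $\varphi$ on $C$. Hence $H$ is good, a contradiction.

The class is therefore non-trivial on a finite subgroup, and so on one of its Sylow subgroups. ∎

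By translation invariance we may replace $\mathcal G$ by its image in the single-site unitary group. This image is a compact Lie group, and its index is still non-trivial. Let $Z$ be a $p$-subgroup given by Lemma 7. Choose normal subgroups
$$1=Z_0<Z_1<\dots<Z_m=Z$$
with $Z_t/Z_{t-1}$ central of order $p$ in $Z/Z_{t-1}$, and choose $z_t\in Z_t\setminus Z_{t-1}$.

For $x\in Z$, translation by one site sends $V_x^j$ to a phase times $V_x^{j+1}$. By (2), the phase is independent of $j$. It is a character of $Z$, because the cocycles agree. We take $N$ divisible by $|Z|$. Then $V_x^{kN}$ is exactly the translate of $V_x$ by $kN$.

### The protocol is well defined

For $j\in N\mathbb Z$, let $I_j=[0,j)$ if $j\ge0$ and $I_j=[j,0)$ if $j<0$. Put
$$\Pi_{t,j}=\frac1{|Z_t|}\sum_{z\in Z_t}U_z^{I_j},\qquad S_{t,j}=\Pi_{t-1,j}U_{z_t}^{I_j}.$$
Each $S_{t,j}$ is normal, and $\Pi_{t,j}$ is its spectral projection for the eigenvalue $1$. It is $Z$-invariant because the coset $Z_{t-1}z_t$ is invariant under conjugation. The intervals $I_j$ are nested or disjoint. Consequently all $S_{t,j}$ commute with one another, and with $V_x$ and $\mathsf U_x$ for $x\in Z$.

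By induction on $t$, the first $t$ rounds are the joint measurement of the $S_{s,j}$ with $s\le t$. Indeed, $\Pi_{t-1,j}$ is the indicator of $j\in C_{t-1}$. When it equals $1$, the value of $S_{t,j}$ is the product of the round-$t$ outcomes in $I_j$. Otherwise that value is $0$. The individual outcomes are recovered as ratios of consecutive non-zero values.

Apply Lemma 5 with $A_k=1$ and average over $Z$. This gives
$$\frac1M\sum_{k=1}^M\Pi_{m,kN}\,\Omega\to D\Omega,\qquad D=\frac1{|Z|}\sum_{z\in Z}\overline{\langle V_z\rangle}\,V_z.$$
Let $e_\pi$ be the isotypic projections of $V|_Z$, let $d_\pi$ be the dimensions of the corresponding irreducible projective representations, and put $w_\pi=\langle e_\pi\rangle$. Since $\rho_+$ commutes with $V$, we have $\langle V_z\rangle=\sum_\pi w_\pi\,\mathrm{tr}\,\pi(z)/d_\pi$. The character formula for $e_\pi$ then gives
$$D=\sum_\pi w_\pi d_\pi^{-2}e_\pi.$$

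The operator $D$ commutes with all $S_{t,j}$, so it is a random variable jointly distributed with them. It is almost surely positive, because the label $\pi$ occurs with probability $w_\pi$. The fraction of $k\le M$ with $kN\in C_m$ converges to $D$ in $L^2$. Thus $C_m$, and hence each $C_t$, almost surely has positive upper density on the right. The mirror argument applies on the left.

For each $t$, the finite records defining $\omega_{n,q}^{(t)}$ therefore form a scheme. By Lemma 4, the limit $\omega_q^{(t)}$ exists almost surely. It is $Z$-invariant.

### Finding a charged half-line operator

A *node of level $s$* is a non-zero projection $F$ that commutes with $V(Z)$ and projects onto a joint eigenspace $\{\psi:V_z\psi=\lambda(z)\psi\ \forall z\in Z_s\}$. Since $\bar\lambda V$ is then a linear representation of $Z_s$,
$$F=\frac1{|Z_s|}\sum_{z\in Z_s}\overline{\lambda(z)}V_z.\tag{11}$$
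The identity is a node of level $0$. There is no node of level $m$, because the class is non-trivial on $Z$.

Let $F$ be a node of level $t-1$, and put $Y=FV_{z_t}$. For $x\in Z$, the commutator $[x,z_t]$ lies in $Z_{t-1}$, which acts by scalars on the range of $F$. Hence
$$V_xYV_x^*=\chi(x)Y$$
for a character $\chi$ of $Z$ that is trivial on $Z_t$. If $\chi\ne1$, call $F$ *terminal*. Otherwise, the spectral projections of $V_{z_t}$ on the range of $F$ are nodes of level $t$ that sum to $F$.

Starting from the identity and subdividing, we obtain finitely many orthogonal terminal nodes $F_a$, of levels $t_a-1$, with $\sum_aF_a=1$.

### Each terminal node produces order

Fix one of these nodes $F$, with its $t$, $\lambda$, $Y$ and $\chi$, and put $w=\langle F\rangle$.

The finite-dimensional space $\mathcal V=\mathrm{span}\{V_x\Omega:x\in Z\}$ contains $Y\Omega$ and lies in $\overline{\mathcal A_{[0,\infty)}\Omega}$. So for large $N$, the orthogonal projection onto $\mathcal V$ maps $\mathcal A_{[0,N)}\Omega$ onto $\mathcal V$. Fix such an $N$; it does not depend on $F$. Choose $A\in\mathcal A_{[0,N)}$ with
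$$\langle V_x\Omega,A\Omega\rangle=\langle V_x\Omega,Y\Omega\rangle\qquad(x\in Z).\tag{12}$$
The space $\mathcal V$ is invariant under each $\mathsf U_x$ with $x\in Z$, and $\mathsf U_xY\Omega=\chi(x)Y\Omega$. Averaging therefore lets us also assume $\beta_x(A)=\chi(x)A$.

Let $A_k$ be the translate of $A$ by $kN$. Since $\chi$ is trivial on $Z_t$, the $A_k$ are compatible with the first $t$ rounds. Since $\chi\ne1$, we have $\omega_q^{(t)}(A_k)=0$.

Set $X_M=\frac1M\sum_{k=1}^MS_{t,kN}A_k$. Apply Lemma 5, after rescaling $A$, to each element of $Z_{t-1}z_t$. Together with (12) and (11), this gives
$$X_M\Omega\to\frac1{|Z_{t-1}|}\sum_{z\in Z_{t-1}}\langle V_zV_{z_t}\Omega,Y\Omega\rangle\,V_zV_{z_t}\Omega=wY\Omega.$$
Here the cocycle phases cancel, and the inner product equals $\overline{\lambda(z)}w$.

The operator $Y$ is compatible and $Y^*Y=F$. The values of $S_{t,kN}$ have modulus at most $1$. Exactly as in the proof of Theorem 1(c), almost surely
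$$\limsup_M\frac1{M^2}\sum_{k,l=1}^M|\omega_q^{(t)}(A_k^*;A_l)|\ge w^2\,\omega_q^{(t)}(F).\tag{13}$$

Finally, the $F_a$ commute with all measured operators. They define a random label $\mathbf a$ jointly distributed with the outcomes. By Lévy's martingale theorem, $\omega_q^{(t_a)}(F_a)$ is the conditional probability of $\mathbf a=a$ given the first $t_a$ rounds. The conditional probability of an event is almost surely positive on that event. So almost surely the right side of (13) is positive for $F=F_{\mathbf a}$. ∎

## 7. Proof of Theorem 3

For a $d$-dimensional projective representation $v$, give each site the space $\mathbb C^d\otimes\mathbb C^d$ with the linear action $v_x\otimes\bar v_x$. Let $\phi=d^{-1/2}\sum_ie_i\otimes e_i$. The *dimer state* $\Omega$ places $\phi$ on each bond formed by the second factor of site $j-1$ and the first factor of site $j$. It is pure, invariant and SRE, and its index is the class of $v$.

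**(i)** Take $\mathcal G=\mathbb Z_2\times\mathbb Z_2$, the Pauli representation $v$, and $G=\langle g\rangle$ with $v_g=\mathrm{diag}(1,-1)$. Let $\Pi_m$ project every *site* of $[-m,m)$ onto $\phi$. Each successive one-site projection succeeds with probability $1/4$, so $\|\Pi_m\Omega\|=4^{-m}$. Our state is given by normalizing the invariant vector
$$\Phi=\sum_{m\ge0}e^{-\sqrt m}\,4^m\,\Pi_m\Omega.$$
All overlaps between the summands are positive.

We first check that this state is SRE. The normalized partial sums satisfy $\|\Phi_m-\Phi_{m-1}\|\le2e^{-\sqrt m}$. Both $\Phi_{m-1}$ and $\Phi_m$ are invariant vectors on the bonds meeting $[-m,m)$, tensored with $\phi$ on all other bonds. On those finitely many bonds, let $T_m(s)$ rotate the first vector towards the second by the fraction $s$ of their angle, acting trivially on the orthogonal complement of their span.

Then $T_m(s)\in\mathcal A_{[-m-1,m]}$ is a symmetric unitary with $\|T_m(s)-1\|\le2e^{-\sqrt m}$. So $T(s)=\lim_mT_m(s)\cdots T_1(s)$ is a norm-continuous path of symmetric, uniformly almost local unitaries, with $T(0)=1$ and $T(1)\Omega=\Phi/\|\Phi\|$. Conjugation by an almost local unitary is factorizable, and factorizability is preserved by composition [1, Lemmas 22 and 24]. Hence our state is SRE and lies in the same non-degenerate phase as $\Omega$.

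Now let all blocks have length at most $N$, and let $P_n$ be the projection (5) for the all-trivial outcome. In the dimer state the outcomes are independent uniform signs, so $\|P_n\Omega\|=2^{-n}$. Also, $P_n$ commutes with each $\Pi_m$, and $P_n\ge\Pi_{Nn}$. For every fixed $\ell$ it follows that
$$\|P_n\Phi\|\ge\langle4^{Nn}\Pi_{Nn}\Omega,\Phi\rangle\ge e^{-\sqrt{Nn}},\qquad\|(1-\Pi_\ell)P_n\Phi\|\le4^\ell\,2^{-n}.$$
The post-measurement expectation of $\Pi_\ell$ therefore tends to $1$ for every $\ell$. So the states converge to the pure product state with $\phi$ on every site.

**(ii)** Take the cluster state with single qubits as sites. Let $g$ act as Pauli $X$ on every site, and let $h$ act as $X$ on the odd sites. Then $\sigma(g,h)=-1$, and $G=\langle g\rangle$ has $|\Gamma|=2$.

Remove one site and undo the controlled-$Z$ gates within the two remaining half-lines. Up to pure tensor factors, $\rho_{-+}$ becomes $\frac12(|{++}\rangle\langle{++}|+|{--}\rangle\langle{--}|)$, while $\rho_-\otimes\rho_+$ becomes maximally mixed on two qubits. Thus $\delta(1)=1$. The single-site measurement has rank one, so every limit state is a pure product state.

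**(iii)** Let $g_1,\dots,g_r$ be regular generators of $G$. We first find a representation $v$ in the given class with $\mathrm{tr}\,v_{g_i}\ne0$ for every $i$.

Use the compact extension (10). Regularity of $g_i$ says that its finitely many lifts are pairwise non-conjugate in $H$. By the Peter–Weyl theorem, some linear combination of irreducible characters is close to $1$ at one lift and close to $0$ at the others. Sum it over the lifts against the character $\bar\zeta$ of $C$. The result is non-zero, so some irreducible representation with central character $\zeta$ has non-zero trace at a lift of $g_i$. A direct sum of these representations with generic positive multiplicities gives the required $v$.

Take the dimer state of $v$. The operators $v_g$, $g\in G$, commute, because the generators are regular. Decompose $\phi=\sum_\lambda\sqrt{p_\lambda}\,\phi_\lambda$ according to their joint eigenvalues. The bonds across the block boundaries then carry independent, identically distributed labels $\lambda_k$, with
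$$\mathbb E\lambda_k(g)=\frac{\mathrm{tr}\,v_g}{d},\qquad q_k(g)=\lambda_k(g)\overline{\lambda_{k+1}(g)}.$$
By the strong law of large numbers,
$$\frac1M\sum_{k=1}^Mq_0(g_i)\cdots q_{k-1}(g_i)\to\lambda_0(g_i)\,\frac{\overline{\mathrm{tr}\,v_{g_i}}}{d}.$$
So the outcome almost surely determines $\lambda_0$, and therefore every $\lambda_k$.

The projections onto $\phi_\lambda$ on boundary bonds, and onto $\phi$ on interior bonds, are compatible. By Lévy's theorem, $\omega_q$ gives probability $1$ to $\phi_{\lambda_k}$ on the $k$-th boundary bond and to $\phi$ on each interior bond. It is therefore the pure product of these pair states. ∎

The choice of $v$ did not require the $g_i$ to commute. Suppose $\mathcal G$ is finite and every element is regular, that is, the index lies in the Bogomolov multiplier [8]. Then we can make all traces non-zero, and the resulting state defeats every one-round Abelian block measurement. When such an index is non-trivial, Theorem 2 still applies to this state, so its later rounds are needed.
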